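# All local connections between orthogonal polynomials on the unit circle and on the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantero, Marcellán, Moral and Velázquez computed the measure and the orthogonal polynomials of the Derevyagin–Vinet–Zhedanov (DVZ) connection, which sends symmetric measures on the circle to measures on two symmetric intervals. We extend their theorem to every real polynomial preimage of an interval, with closed formulas for the measure, the polynomials and the Jacobi parameters. We then prove that the resulting list is complete: it contains every nondegenerate map that is affine in the measure and local in the recurrence coefficients. If non-symmetric measures are allowed, no such scalar map exists, but the DVZ connection extends with 2×2 blocks.

## 1. Introduction

Let $\mathcal P$ be the set of probability measures on the unit circle $\mathbb T$ with infinite support. A measure $\mu\in\mathcal P$ has moments $c_j=\int z^{-j}d\mu$, monic orthogonal polynomials $\Phi_n$, and Verblunsky coefficients $\alpha_n$ in the open unit disc:
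$$\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad \rho_n=\sqrt{1-|\alpha_n|^2},\qquad \alpha_{-1}=-1 .$$
Let $\mathcal P_s\subset\mathcal P$ consist of the conjugation-invariant measures, that is, those with all $\alpha_n$ real. The CMV factors are $\mathcal L=\Theta_0\oplus\Theta_2\oplus\cdots$ and $\mathcal M=1\oplus\Theta_1\oplus\Theta_3\oplus\cdots$, where $\Theta_n=\begin{pmatrix}\bar\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix}$.

Let $\mathcal N$ be the set of positive measures on $\mathbb R$ with infinite support and finite moments. Their Jacobi parameters are defined by the recurrence $xp_n=a_{n-1}p_{n-1}+b_np_n+a_np_{n+1}$ for the orthonormal polynomials.

### Known results

The classical maps $\mathcal P_s\to\mathcal N$ are Szegő's map and its three companions, whose Jacobi parameters are given by the Geronimus relations ([S1, §§13.1–13.2], [KN]), and the Delsarte–Genin map [DG]. They can be composed with sieving, as in [VZ]. All of these produce measures on one interval.

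Derevyagin, Vinet and Zhedanov [DVZ] introduced the tridiagonal matrix $\mathcal L+\lambda\mathcal M$ for $\mu\in\mathcal P_s$ and real $\lambda\neq0$. The main result of Cantero, Marcellán, Moral and Velázquez [CMMV, Theorems 4.2 and 4.4] gives its orthogonal polynomials and its spectral measure:
$$\int f\,d\nu=\int_{\mathbb T}\sum_{t_\lambda(x)=z+1/z}\frac{(x+\lambda)^2-1}{4\lambda x}\,f(x)\,d\mu(z),\qquad t_\lambda(x)=\frac{x^2-1-\lambda^2}{\lambda}.\tag{1}$$
This measure lives on two symmetric intervals. The Szegő, Delsarte–Genin and DVZ maps were later used to transfer sum rules [GNR].

On the real line, Geronimo and Van Assche [GVA] developed the pull-back of orthogonal polynomials by a polynomial map. For non-symmetric measures, Szegő's map has a 2×2 matrix version [CFMV].

### Explicit connections on any number of intervals

Call a pair $(\Delta,W)$ of real polynomials, with $\Delta$ nonconstant, **admissible** if

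- the complex preimage $E=\Delta^{-1}([-2,2])$ lies in $\mathbb R$;
- $W$ divides $\Delta^2-4$;
- $W\Delta'\ge0$ on $E$.

For $\mu\in\mathcal P_s$, define $\nu=\Lambda_{\Delta,W}\,\mu$ by
$$\int f\,d\nu=\int_{\mathbb T}\sum_{\Delta(x)=z+1/z}\frac{W(x)}{\Delta'(x)}\,f(x)\,d\mu(z).\tag{2}$$
Roots are counted with multiplicity, and $W/\Delta'$ is extended continuously to $E$ (see Lemma 1).

A **background** consists of a type $(e,\varepsilon)\in\{(0,1),(1,1),(1,-1),(2,-1)\}$, an integer $d\ge1$, and $d$-periodic sequences $A_k>0$, $B_k\in\mathbb R$ $(k\in\mathbb Z)$ with the mirror symmetry
$$A_{-e-1-k}=A_k,\qquad B_{-e-k}=B_k .$$
For solutions of
$$xy_k=A_{k-1}y_{k-1}+B_ky_k+A_ky_{k+1}\qquad(k\in\mathbb Z),\tag{3}$$
the Wronskian $[y,\tilde y]=A_k(y_k\tilde y_{k+1}-y_{k+1}\tilde y_k)$ is independent of $k$. Let $r,s$ be the solutions determined by
$$r_{-e-k}=\varepsilon r_k,\qquad s_{-e-k}=-\varepsilon s_k,\qquad r_0=1,\qquad [r,s]=1 .$$
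They are polynomials in $x$. Put
$$\Delta=r_d+r_{-d},\qquad W=s_d-s_{-d}.$$
Finally, put $\beta_{di-1}=\alpha_{i-1}$ for $i\ge0$, and $\beta_j=0$ for all other $j$.

**Theorem A.** *For every background, the pair $(\Delta,W)$ is admissible. Let $\mu\in\mathcal P_s$ and $\nu=\Lambda_{\Delta,W}\mu$. For $n\ge0$, write $M=2n+e-1$. The Jacobi parameters of $\nu$ are*
$$\begin{aligned}a_n^2&=A_n^2\,(1-\varepsilon\beta_M)(1-\beta_{M+1}^2)(1+\varepsilon\beta_{M+2}),\\ b_n&=B_n+A_n(\varepsilon-\beta_M)\beta_{M+1}-A_{n-1}(\varepsilon+\beta_M)\beta_{M-1}.\end{aligned}\tag{4}$$
*If $M\ge0$, let $N=\lfloor M/d\rfloor$ and write $\Phi_N(z)=\sum_{i=0}^N\phi_{N,i}z^{N-i}$. Then an orthogonal polynomial of degree $n$ for $\nu$, and its norm, are given by*
$$P_n=\sum_{i=0}^N\phi_{N,i}\,r_{n-di},\qquad \|P_n\|^2=(1+\varepsilon\beta_M)\prod_{j=0}^{M-1}(1-\beta_j^2).\tag{5}$$
*In the remaining case $n=e=0$, we have $P_0=1$ and $\|P_0\|^2=2$.*

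The earlier connections are the cases of smallest period.

- For $d=1$, $A\equiv1$, $B\equiv0$, the four types give the four Szegő maps, and (4) gives the Geronimus relations.
- For $d=2$, $A\equiv1$, $B\equiv0$, type $(0,1)$ gives the Delsarte–Genin map.
- For $d=2$, $(A_0,A_1)=(1,\lambda)$, $B\equiv0$, type $(1,1)$ gives $\Delta=t_\lambda$ and $W=((x+\lambda)^2-1)/(2\lambda^2)$. Then (4) is $\mathcal L+\lambda\mathcal M$ and (2) is (1), so this case is the theorem of [CMMV]. For $\lambda<0$, take $A_1=|\lambda|$ and type $(1,-1)$, and rotate $\mu$ by $z\mapsto-z$.

### Classification

The following definition isolates what these maps have in common. A **local connection** is a map $\Lambda$ from $\mathcal P_s$, or from $\mathcal P$, to $\mathcal N$ with three properties.

- **(Aff)** $\Lambda$ preserves convex combinations.
- **(L1)** The total mass of $\Lambda\mu$, and each of its Jacobi parameters, is a function of finitely many $\alpha_j$.
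- **(L2)** For each $j$ there is $N_j$ such that changing $\alpha_j$ alone never changes $a_n,b_n$ for $n\ge N_j$.

We call $\Lambda$ **degenerate** if the whole Jacobi matrix of $\Lambda\mu$ is a function of one finite set of the $\alpha_j$. We assume no continuity, periodicity, shift invariance or compactness of supports.

**Theorem B.** *For a map $\Lambda:\mathcal P_s\to\mathcal N$, the following are equivalent.*

1. *$\Lambda$ is a nondegenerate local connection.*
2. *$\Lambda=\Lambda_{\Delta,W}$ for an admissible pair $(\Delta,W)$.*
3. *Up to a positive constant factor and the rotation $z\mapsto-z$, $\Lambda$ is one of the maps of Theorem A.*

*The pair $(\Delta,W)$ is unique. If $\Delta^{-1}([-2,2])$ is real and has $g+1$ components, there are exactly $2^{g+2}$ admissible $W$ for this $\Delta$, up to positive factors.*

**Theorem C.** *Every local connection defined on all of $\mathcal P$ is degenerate.*

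Theorem C explains why the connections above require real Verblunsky coefficients. It is sharp in the block size: Theorem D in Section 6 extends the theorem of [CMMV] to all $\mu\in\mathcal P$ and all complex $\lambda\ne0$, using 2×2 blocks.

**Corollary.** *A set is the support of the image of Lebesgue measure under a nondegenerate local connection on $\mathcal P_s$ if and only if it is a real set $\Delta^{-1}([-2,2])$, with $\Delta$ a nonconstant real polynomial. Every such set is reached by a connection whose Jacobi matrix, like $\mathcal L+\lambda\mathcal M$, is affine in the $\alpha_j$ and $\rho_j$.*

These sets are the finite unions of disjoint compact intervals in which each interval has positive rational equilibrium measure [S2, Chapter 5].

**What is new.** The measures (2) are of a known kind. When $\deg W=\deg\Delta-1$ they are Geronimo–Van Assche pull-backs of the Szegő image of $\mu$, and the others are Christoffel transforms of these. To my knowledge, the formulas (4)–(5) for general backgrounds and Theorems B, C and D are new. The main result is Theorem B.

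## 2. Preliminaries

We work in the field $\mathbb R((1/x))$ of formal Laurent series. Write $\deg f$ for the highest exponent in $f$ and $\operatorname{res}f$ for the coefficient of $x^{-1}$. Write $f\equiv\tilde f$ if $f-\tilde f$ is a polynomial, and $f\sim\tilde f$ if $f/\tilde f=1+O(1/x)$. In every infinite sum below, each power of $x$ receives only finitely many contributions.

The *Stieltjes series* of $\nu\in\mathcal N$ is $S=\sum_{k\ge0}x^{-k-1}\int y^kd\nu(y)$. Thus $\int f\,d\nu=\operatorname{res}(fS)$ for polynomials $f$.

Let $\Delta$ and $W\neq0$ be real polynomials with $d=\deg\Delta\ge1$. Let $X$ be the solution of $X+X^{-1}=\Delta$ of degree $-d$, and put
$$\eta=X^{-1}-X,\qquad h=W/\eta,\qquad\text{so that }\ \eta^2=\Delta^2-4 .$$
The series $X$ is integral over $\mathbb R[x]$ and is not a polynomial, so it is quadratic over $\mathbb R(x)$. Denote the conjugation of $\mathbb R(x,X)$ over $\mathbb R(x)$ by $\dagger$. Then $X^\dagger=X^{-1}$ and $h^\dagger=-h$.

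For a polynomial $f$, put $I_t(f)=\operatorname{res}\frac{fW}{\Delta-t}$. This is a polynomial in $t$. When $\Delta-t$ has simple roots, the residue theorem gives
$$I_t(f)=\sum_{\Delta(x)=t}f(x)W(x)/\Delta'(x).\tag{6}$$
Since $(\Delta-z-z^{-1})^{-1}=\eta^{-1}\sum_{j\in\mathbb Z}X^{|j|}z^j$, for $\mu\in\mathcal P_s$ we have
$$I_\mu(f):=\int I_{z+1/z}(f)\,d\mu(z)=\operatorname{res}\Big(fh\Big(1+2\sum_{j\ge1}c_jX^j\Big)\Big).\tag{7}$$

Suppose that $E=\Delta^{-1}([-2,2])$ is real. A critical value of $\Delta$ in $(-2,2)$ would give non-real preimages of nearby real values, so there is none. Hence $E$ is a union of $d$ closed intervals, the *bands*, with disjoint interiors. Each is mapped monotonically onto $[-2,2]$, in alternating directions. The $2d$ band ends are the zeros of $\Delta^2-4$, counted with multiplicity. Between consecutive bands lie $d-1$ *gaps*, some of which may reduce to a point.

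**Lemma 1.** *Suppose $E$ is real. Up to a nonzero constant of the appropriate sign, the admissible $W$ are exactly the polynomials whose zeros are simple and consist of one endpoint of each gap, together with any subset of $\{\min E,\max E\}$. For these $W$, the function $W/\Delta'$ extends continuously to $E$.*

*Proof.* The sign of $\Delta'$ alternates from band to band, so the sign of $W$ must alternate as well. A divisor of $\Delta^2-4$ does this exactly when it contains one of the two linear factors belonging to each gap. On $E$, the derivative $\Delta'$ vanishes only at one-point gaps. There both $\Delta'$ and $W$ have simple zeros. ∎

**Lemma 2.** *Let $W$ divide $\Delta^2-4$.*

*(i) If $I_\mu(f^2)\ge0$ for all $\mu\in\mathcal P_s$ and $f\in\mathbb R[x]$, then $(\Delta,W)$ is admissible.*

*(ii) If $(\Delta,W)$ is admissible, then $\Lambda_{\Delta,W}\mu\in\mathcal N$, and it is the only positive measure on $\mathbb R$ representing $I_\mu$.*

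*Proof.* (i) The measure $\frac12(\delta_z+\delta_{\bar z})$ is a weak limit of measures in $\mathcal P_s$. Hence $I_t(f^2)\ge0$ for $t\in[-2,2]$. For all but finitely many $t$, the roots of $\Delta-t$ are simple and are not zeros of $W$. Fix such a $t$.

If a root $x_0$ were non-real, we could choose $f\in\mathbb R[x]$ vanishing at all roots except $x_0,\bar x_0$, with $f(x_0)$ an arbitrary complex number. By (6), this could make $I_t(f^2)$ negative. So all roots are real. Choosing $f$ to vanish at all roots but one shows that $W/\Delta'>0$ at each root. Continuity of the roots in $t$ now gives $E\subset\mathbb R$ and $W\Delta'\ge0$ on $E$.

(ii) By continuity, (6) holds for all $t\in[-2,2]$, with the conventions of (2). So (2) defines a positive measure representing $I_\mu$. Its support is infinite because $W/\Delta'>0$ inside the bands. Its support is compact, so its moments determine it. ∎

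## 3. Proof of Theorem A

**Step 1: the solutions.** The initial values of $r$ and $s$ are as follows.

| $e$ | $r$ | $s$ |
|---|---|---|
| $0$ | $r_0=1,\quad r_1=\frac{x-B_0}{2A_0}$ | $s_0=0,\quad s_1=\frac1{A_0}$ |
| $1$ | $r_{-1}=\varepsilon,\quad r_0=1$ | $s_{-1}=-\frac1{2A_{-1}},\quad s_0=\frac{\varepsilon}{2A_{-1}}$ |
| $2$ | $r_{-1}=0,\quad r_0=1$ | $s_{-1}=-\frac1{A_{-1}},\quad s_0=-\frac{x-B_{-1}}{2A_{-1}^2}$ |

In particular, $\deg r_k=k$ for $k\ge0$. A solution $y$ with the symmetry of $r$ equals $y_0r$. A solution $y$ with the symmetry of $s$ equals $[r,y]s$.

The shift $(\tau y)_k=y_{k+d}$ acts on the two-dimensional solution space and preserves the Wronskian, so it has determinant $1$. By Cayley–Hamilton, $\tau+\tau^{-1}$ is a scalar on this space. Applying it to $r$ shows that the scalar is $\Delta$. Thus $\Delta$ is the trace of the transfer matrix over one period, and it has degree $d$.

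The operator $\tau-\tau^{-1}$ anticommutes with the reflection $k\mapsto-e-k$. Therefore
$$(\tau-\tau^{-1})s=Wr,\qquad(\tau-\tau^{-1})r=Vs$$
for some polynomial $V$. Since $(\tau-\tau^{-1})^2=\Delta^2-4$, we get $VW=\Delta^2-4$.

**Step 2: the values $I_\mu(r_k)$.** Put $\psi=hr-s$. Then $(\tau-\tau^{-1})\psi=\eta s-Wr=-\eta\psi$, and hence $\tau\psi=X\psi$.

We claim that $\deg\psi_k<\deg\psi_{k-1}$ for all $k$. Otherwise, (3) would force the degrees to increase strictly from index $k$ onward, contradicting $\psi_{k+d}=X\psi_k$.

The identity $A_0(\psi_0r_1-\psi_1r_0)=[\psi,r]=1$ now gives $\psi_0\sim1/(A_0r_1)$. This is $\sim2/x$ if $e=0$, and $\sim1/x$ otherwise. Consequently $\deg\psi_k\le-2$ for $k\ge1$. Thus
$$\operatorname{res}(hr_k)=\delta_{k,0}+\varepsilon\delta_{k,-e}\tag{8}$$
for $k\ge0$, and by the symmetry of $r$ for all $k\in\mathbb Z$.

For $j\ge1$, the quotient $(X^{-j}-X^j)/\eta$ is a polynomial in $\Delta$, so $2hX^j\equiv h(X^j+X^{-j})$. Also $(X^j+X^{-j})r_k=r_{k+dj}+r_{k-dj}$. Define $G(dj)=c_{|j|}$ for $j\in\mathbb Z$, and $G=0$ off $d\mathbb Z$. Then (7) and (8) give
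$$I_\mu(r_k)=G(k)+\varepsilon G(k+e).$$

**Step 3: the Gram matrix.** We claim that
$$I_\mu(r_kr_l)=G(k-l)+\varepsilon G(k+l+e)\qquad(k,l\in\mathbb Z).\tag{9}$$
Let $F(k,l)$ be the difference of the two sides. Applying the difference operator of (3) to $F$ in the variable $k$ gives the same result as applying it in $l$. For the left side of (9), both results are $I_\mu(xr_kr_l)$. For the right side, this holds because the operator is symmetric and commutes with $\tau$ and with the reflection.

Moreover, $F(k,0)=0$ by Step 2, and $F(k,-e-l)=\varepsilon F(k,l)$. If $e=1$ or $2$, the symmetry gives $F(k,-1)=0$. If $e=0$, the symmetry and the equation at $l=0$ give $F(k,\pm1)=0$. Induction on $|l|$ proves (9).

Let $\hat\mu$ be the sieved measure, defined by $\int\zeta^kd\hat\mu=G(k)$. Its Verblunsky coefficients are the $\beta_j$, and its monic orthogonal polynomials are
$$\hat\Phi_{dN+j}(\zeta)=\zeta^j\Phi_N(\zeta^d)\qquad(0\le j<d);$$
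see [S1, §1.6]. Let $\mathcal U$ be the linear map $\zeta^k\mapsto r_k$ from real Laurent polynomials onto $\mathbb R[x]$. By (9),
$$I_\mu\big((\mathcal Uf)^2\big)=\tfrac12\int|f(\zeta)+\varepsilon\zeta^{-e}f(1/\zeta)|^2\,d\hat\mu\ge0 .$$
By Lemma 2, the pair $(\Delta,W)$ is admissible and $I_\mu$ is integration against $\nu$.

**Step 4: the polynomials.** This step adapts Szegő's classical argument. For $M\ge0$ we have $P_n=\mathcal U(\zeta^{n-M}\hat\Phi_M)$. Since $n-M=-e-(n-1)$, the polynomial $P_n$ equals $r_n$ plus terms of lower degree. By (9),
$$\int P_nr_l\,d\nu=\int\hat\Phi_M(\zeta)\big(\zeta^{-(n+l+e-1)}+\varepsilon\zeta^{-(n-1-l)}\big)\,d\hat\mu .$$
For $0\le l<n$, both $n+l+e-1$ and $n-1-l$ lie in $[0,M-1]$, so the integral vanishes. For $l=n$ it equals $(1+\varepsilon\beta_M)\|\hat\Phi_M\|^2$, because $\int\zeta\hat\Phi_M\,d\hat\mu=\beta_M\|\hat\Phi_M\|^2$. This proves (5). For $n=e=0$, (9) gives $\|P_0\|^2=2$.

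**Step 5: the Jacobi parameters.** For $n\ge0$ we have $xr_n=A_n^*r_{n+1}+B_n^*r_n+(\text{lower degree})$. Here $A_n^*=A_n$ and $B_n^*=B_n$, with two exceptions: $A_0^*=2A_0$ if $e=0$, and $B_0^*=B_0+\varepsilon A_{-1}$ if $e=1$.

Write $P_n=r_n+\theta_nr_{n-1}+\cdots$, with $\theta_0=0$. Comparing coefficients in the three-term recurrence gives
$$a_n^2=(A_n^*)^2\,\|P_{n+1}\|^2/\|P_n\|^2,\qquad b_n=B_n^*+A^*_{n-1}\theta_n-A_n^*\theta_{n+1}.$$
The first identity and the norms from Step 4 give $a_n^2$ in (4). This includes the case $n=e=0$, where $1-\beta_{-1}=2$.

For the second, put $\sigma_M=\sum_{j=0}^{M-1}\beta_j\beta_{j-1}$, which is $0$ for $M\le0$. By the Szegő recurrence, for $M\geq1$ the coefficient of $\zeta^{M-1}$ in $\hat\Phi_M$ is $\sigma_M$, and the constant term is $-\beta_{M-1}$. Set
$$C_n=A_{n-1}(\sigma_M-\varepsilon\beta_{M-1}).$$
The term $r_{n-1}$ in $P_n$ comes from the monomials $\zeta^{n-1}$ and $\zeta^{n-M}$, so $A^*_{n-1}\theta_n=C_n$ for $n\ge1$. These monomials coincide only for $(n,e)=(1,0)$, and then both sides equal $-2A_0\beta_0$. Also $C_0=0,\ \varepsilon A_{-1},\ 0$ for $e=0,1,2$ respectively, so $B_0^*=B_0+C_0$.

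Hence $b_n=B_n+C_n-C_{n+1}$ for all $n\ge0$. This is the expression in (4) plus $(A_{n-1}-A_n)\sigma_{M+1}$. The extra term vanishes: if $d=1$ then $A$ is constant, and if $d\ge2$ then no two consecutive $\beta_j$ are nonzero. ∎

## 4. Every admissible pair comes from a background

The next proof uses the classical link, going back to Abel, between polynomial Pell equations and periodic continued fractions.

**Proposition 3.** *Let $(\Delta,W)$ be admissible, where $\Delta$ has degree $d$ and positive leading coefficient. Put $e=\deg W-d+1$, and let $\varepsilon$ be the sign of the leading coefficient of $W$. Then some background of type $(e,\varepsilon)$ and period $d$ has the pair $(\Delta,cW)$ with $c>0$.*

*Proof.* By Lemma 1, $e$ is the number of zeros of $W$ in $\{\min E,\max E\}$. Since $W>0$ inside the top band, $\varepsilon=-1$ exactly when $W(\max E)=0$. So $(e,\varepsilon)$ is one of the four types. The series $h$ has degree $e-1$, and its leading coefficient has sign $\varepsilon$.

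The module $\mathfrak M=\mathbb R[x]+\mathbb R[x]h$ is invariant under $\dagger$. It is also invariant under multiplication by $X^{\pm1}=(\Delta\mp\eta)/2$, because $\eta h=W$ and $\eta=\frac{\Delta^2-4}{W}h$. For $k\in\mathbb Z$, put
$$\mathfrak M_k=\{f\in\mathfrak M:\ \deg f\le-k-1,\ \ \deg f^\dagger\le k+e-1\}.$$
Then $X\mathfrak M_k=\mathfrak M_{k+d}$ and $\mathfrak M_k^\dagger=\mathfrak M_{-e-k}$.

Let $\nu_0$ be the image of normalized Lebesgue measure under $\Lambda_{\Delta,W}$, and let $p_k$ be its orthonormal polynomials. By (7), $\int p\,d\nu_0=\operatorname{res}(ph)$.

Let $k\ge1$ and $f=ph-q\in\mathfrak M$. Since $f^\dagger=f-2ph$, we have $f\in\mathfrak M_k$ exactly when $\deg p\le k$, the polynomial $p$ is orthogonal to all degrees below $k$, and $q$ is the polynomial part of $ph$. So $\mathfrak M_k$ is spanned by the negative-degree part $\psi_k$ of $p_kh$. Orthonormality gives $p_k\psi_k\sim1/x$, and hence
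$$\psi_k\psi_k^\dagger\sim-2h/x.\tag{10}$$

Since $XX^\dagger=1$, it follows that every $\mathfrak M_k$, $k\in\mathbb Z$, is one-dimensional. It contains a unique element $\psi_k$ with positive leading coefficient satisfying (10), and $\deg\psi_k=-k-1$. Uniqueness gives
$$\psi_{k+d}=X\psi_k,\qquad\psi_k^\dagger=-\varepsilon\psi_{-e-k}.\tag{11}$$

For $k\ge2$, the $\psi_k$ satisfy the three-term recurrence of the $p_k$. Multiplying by powers of $X$ gives a three-term recurrence at every $k\in\mathbb Z$. Its coefficients are unique because the $\psi_k$ have distinct degrees. They are therefore $d$-periodic, and the recurrence has the form (3) with $A_k>0$. Applying $\dagger$ and using (11) gives the mirror symmetry. So we have a background. Its first polynomial is $\Delta$, since $(\tau+\tau^{-1})\psi=\Delta\psi$.

Write $\psi=h\tilde r-\tilde s$ with polynomial sequences $\tilde r,\tilde s$. Both solve (3), and by (11) they have the symmetries of $r$ and $s$ respectively. Thus $\tilde r=q_1r$ and $\tilde s=q_2s$ with polynomials $q_1,q_2$. For $k\ge1$,
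$$q_1q_2=[\psi,\tilde r]=A_k(\psi_kp_{k+1}-\psi_{k+1}p_k)\sim1 .$$
So $q_1,q_2$ are constants with product $1$. Finally, the $\dagger$-invariant part of the identity $(\tau-\tau^{-1})\psi=-\eta\psi$ is $(\tau-\tau^{-1})\tilde s=W\tilde r$. Hence $s_d-s_{-d}=q_1^2W$. ∎

## 5. Rigidity: proofs of Theorems B and C

Let $\Lambda$ be a nondegenerate local connection on $\mathcal P$ or on $\mathcal P_s$. Let $S_\mu$ be the Stieltjes series of $\Lambda\mu$, and let $S_0$ be this series for $\alpha\equiv0$. The parameters $u,v$ below range over the unit disc in the case of $\mathcal P$, and over $(-1,1)$ in the case of $\mathcal P_s$.

The idea is to perturb two distant Verblunsky coefficients and to compute the effect in two ways, once from (Aff) and once from locality.

### 5.1 The basic identity

**Using (Aff).** By (L1), each moment of $\Lambda\mu$ is a function of finitely many $\alpha_j$, and hence of $(c_1,\dots,c_K)$ for some $K$. These vectors form a convex set with $0$ in its interior, and by (Aff) the function is affine. Therefore
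$$S_\mu=S_0+\sum_{j\ge1}\operatorname{Re}(c_j\gamma_j),\qquad\deg\gamma_j\to-\infty,\tag{12}$$
with uniquely determined series $\gamma_j$. They lie in $\mathbb C((1/x))$ in the case of $\mathcal P$, and in $\mathbb R((1/x))$ in the case of $\mathcal P_s$. Real parts are taken coefficientwise. By nondegeneracy, infinitely many $\gamma_j$ are nonzero.

Let $1\le n<k$. Write $S[u,v]$ for $S_\mu$ when $\alpha_{n-1}=u$, $\alpha_{k-1}=v$, and all other $\alpha_j$ vanish. By Geronimus' theorem, the Verblunsky coefficients are the Schur parameters of the Schur function $f$ of $\mu$ [S1, Chapter 3]. Here this says
$$\sum_{j\ge1}c_jz^j=\frac{zf}{1-zf},\qquad zf=\frac{uz^n+vz^k}{1+\bar uvz^{k-n}} .$$
Expanding in $v$ gives
$$\sum_{j\ge1}c_jz^j=\frac{uz^n}{1-uz^n}+v\,\frac{(1-|u|^2)z^k}{(1-uz^n)^2}+O(v^2).$$
Hence, coefficientwise,
$$S[u,0]=S_0+\operatorname{Re}\sum_{l\ge1}u^l\gamma_{ln},\tag{13}$$
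$$S[u,v]-S[u,0]=(1-|u|^2)\operatorname{Re}\Big(v\sum_{l\ge0}(l+1)u^l\gamma_{k+ln}\Big)+O(|v|^2).\tag{14}$$

**Using locality.** Let $S^{(i)}$ be the mass-one Stieltjes series of a Jacobi matrix with its first $i$ rows and columns removed. Then
$$S=\nu(\mathbb R)\,S^{(0)},\qquad S^{(i)}=\frac1{x-b_i-a_i^2S^{(i+1)}} .$$
These are Möbius transformations with polynomial entries and positive constant determinants. So $S$ is the image of $S^{(N)}$ under a matrix in $SL_2(\mathbb R[x])$ that depends only on the mass and on $a_i,b_i$ for $i<N$.

Take $N=N_{n-1}$ from (L2). Then $S^{(N)}$ does not depend on $u$. By (L1), there is $K_n>n$ such that for $k\ge K_n$ the matrix depends on neither $v$ nor $k$. Consequently there is $T=T_n(u)\in SL_2(\mathbb R[x])$ such that
$$S[u,v]=\frac{T_{11}S[0,v]+T_{12}}{T_{21}S[0,v]+T_{22}}\qquad\text{for all }v\text{ and all }k\ge K_n .$$
Put $Y_n(u)=T_{21}S_0+T_{22}$. This is a nonzero series with real coefficients. Since $\det T=1$,
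$$\big(S[u,v]-S[u,0]\big)\,Y_n(u)\,\big(T_{21}S[0,v]+T_{22}\big)=S[0,v]-S_0 .$$
Comparing the terms of first order in $v$ by means of (14), we obtain
$$(1-|u|^2)\,Y_n(u)^2\sum_{l\ge0}(l+1)u^l\gamma_{k+ln}=\gamma_k\qquad(k\ge K_n).\tag{15}$$

Take $n=1$. If $\gamma_k=0$ for some $k\ge K_1$, then the sum in (15) vanishes for all $u$. All later $\gamma_j$ then vanish, contrary to nondegeneracy. So for every $k\ge K_1$ we have $\gamma_k\ne0$ and
$$\sum_{l\ge0}(l+1)u^l\,\frac{\gamma_{k+l}}{\gamma_k}=\frac1{(1-|u|^2)Y_1(u)^2}.\tag{16}$$

### 5.2 Proof of Theorem C

Suppose that $\Lambda$ is defined on $\mathcal P$. The coefficient of each power of $x$ on the left of (16) is a polynomial in $u$. By (16), it is real for every $u$ in the unit disc, so it is constant. Thus $\gamma_{k+1}=0$, a contradiction. ∎

Neither (Aff) nor (L2) can be dropped from Theorem C. The rule $a_n=2+\operatorname{Re}\alpha_n$, $b_n=\operatorname{Im}\alpha_n$, with mass $1$, satisfies (L1) and (L2). The push-forward under $z+1/z$ satisfies (Aff) and (L1).

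### 5.3 Proof of Theorem B, 1 ⇒ 2

Now let $\Lambda$ be defined on $\mathcal P_s$.

**Step 1: the $\gamma_k$ are eventually geometric.** The right side of (16) is independent of $k$. Comparing coefficients of $u$ shows that $X:=\gamma_{k+1}/\gamma_k$ is independent of $k\ge K_1$. So
$$\gamma_k=\Gamma X^k\qquad(k\ge K_1),$$
where $\Gamma,X\ne0$, and $\deg X<0$ by (12). Inserting this in (15), for arbitrary $n$ and large $k$, gives $(1-u^2)Y_n(u)^2=(1-uX^n)^2$.

Replacing $T_n(u)$ by $-T_n(u)$ if necessary, we obtain for all $n\ge1$
$$\sqrt{1-u^2}\;T_n(u)\,\mathbf f=(1-uX^n)\begin{pmatrix}S[u,0]\\1\end{pmatrix},\qquad\mathbf f:=\begin{pmatrix}S_0\\1\end{pmatrix}.\tag{17}$$

**Step 2: $X$ is quadratic.** By the second row of (17), all $X^n$ with $n\ge0$ lie in the module $\mathbb R[x]+\mathbb R[x]S_0$. Thus $\mathbb R[x][X]$ is a finitely generated $\mathbb R[x]$-module of rank at most $2$. So $X$ is integral over $\mathbb R[x]$, of degree at most $2$. It is not a polynomial, and $\mathbb R[x]$ is integrally closed, so the degree is exactly $2$.

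Let $\dagger$ be the conjugation of $\mathbb R(x,X)$. Then $\Delta:=X+X^\dagger$ is a real polynomial. Since $X\in\mathbb R[x]+\mathbb R[x]S_0$, the series $S_0$ lies in $\mathbb R(x,X)$ but not in $\mathbb R(x)$. Hence $\mathbf f,\mathbf f^\dagger$ is a basis of $\mathbb R(x,X)^2$.

**Step 3: $X$ has norm one.** Let $n\ge K_1$. By (13), $S[u,0]=S_0+\Gamma uX^n/(1-uX^n)$. So (17) reads
$$\sqrt{1-u^2}\;T_n(u)\,\mathbf f=\mathbf f-uX^n\begin{pmatrix}S_0-\Gamma\\1\end{pmatrix}.$$
In particular $\Gamma\in\mathbb R(x,X)$, and the last vector equals $\xi\mathbf f+(1-\xi)\mathbf f^\dagger$ for some $\xi\in\mathbb R(x,X)$. This equation and its conjugate show that $\sqrt{1-u^2}\,T_n(u)=I-uU_n$, where $U_n$ has, in the basis $\mathbf f,\mathbf f^\dagger$, the matrix
$$\begin{pmatrix}\xi X^n&(1-\xi^\dagger)(X^\dagger)^n\\(1-\xi)X^n&\xi^\dagger(X^\dagger)^n\end{pmatrix}.$$

Since $\det(I-uU_n)=1-u^2$ for all $u$, we have $\operatorname{tr}U_n=0$ and $\det U_n=-1$. The trace condition for two consecutive $n$ gives $\xi=0$, because $X\ne X^\dagger$. The determinant condition for two consecutive $n$ then gives $XX^\dagger=1$.

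So $\Delta=X+X^{-1}$ is nonconstant, and $X$ is the series associated with $\Delta$ in Section 2. Also, $\xi=0$ means that $\Gamma=S_0-S_0^\dagger$. Write
$$S_0=R+h,\qquad h=W/\eta,\qquad R,W\in\mathbb R(x),\quad W\neq0 .$$
Then $\Gamma=2h$.

**Step 4: $R$ and $W$ are polynomials, and $W$ divides $\Delta^2-4$.** Extend the definition of $U_n$ to all $n\in\mathbb Z$ by
$$U_n\mathbf f=X^n\mathbf f^\dagger,\qquad U_n\mathbf f^\dagger=X^{-n}\mathbf f .$$
Then $U_{n+1}+U_{n-1}=\Delta U_n$. In the standard basis, $U_n$ has polynomial entries for $n\ge K_1$, by Step 3. Running the recurrence backward shows that it has polynomial entries for every $n$.

Evaluating on the vectors $(R\pm h,1)^t$ gives
$$U_0=\begin{pmatrix}-1&2R\\0&1\end{pmatrix},\qquad U_1-U_{-1}=\begin{pmatrix}1&R\\0&1\end{pmatrix}\begin{pmatrix}0&W\\-\frac{\Delta^2-4}{W}&0\end{pmatrix}\begin{pmatrix}1&-R\\0&1\end{pmatrix}.$$
The first identity shows that $R$ is a polynomial. The second then shows that $W$ and $(\Delta^2-4)/W$ are polynomials.

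**Step 5: the remaining $\gamma_n$.** Let $n\ge1$ be arbitrary. The matrix $T^0=(I-uU_n)/\sqrt{1-u^2}$ lies in $SL_2(\mathbb R[x])$. It satisfies (17) with $S[u,0]$ replaced by $S_0+\sum_{l\ge1}u^l\Gamma X^{ln}$.

Since $S_0\notin\mathbb R(x)$, the matrices $T^0$ and $T_n(u)$ have the same second row. So $T_n(u)(T^0)^{-1}$ is upper unitriangular with polynomial entries. By (13), this means that
$$\sum_{l\ge1}u^l(\gamma_{ln}-\Gamma X^{ln})\equiv0\qquad\text{for all }u\in(-1,1).$$
The coefficient of $u$ gives $\gamma_n\equiv2hX^n$.

**Step 6: conclusion.** By (12) and Steps 4 and 5,
$$S_\mu\equiv h\Big(1+2\sum_{j\ge1}c_jX^j\Big).$$
By (7), the positive measure $\Lambda\mu$ represents $I_\mu$ for every $\mu\in\mathcal P_s$. Lemma 2 shows that $(\Delta,W)$ is admissible and $\Lambda=\Lambda_{\Delta,W}$. ∎

### 5.4 The rest of Theorem B, and the Corollary

**2 ⇒ 3.** Replacing $(\Delta,W)$ by $(-\Delta,-W)$ amounts to rotating $\mu$ by $z\mapsto-z$. So we may assume that $\Delta$ has positive leading coefficient, and Proposition 3 applies.

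**3 ⇒ 1.** Formula (2) gives (Aff). Formulas (4) and (5) give (L1) and (L2). Suppose that a single $\alpha_j$, with $j$ large, is nonzero. Then (4) shows that some $a_n$ differs from its value at $\alpha\equiv0$, so the map is nondegenerate. These properties are preserved by positive constant factors and by the rotation, which acts as $\alpha_j\mapsto(-1)^{j+1}\alpha_j$.

**Uniqueness and counting.** For $\Lambda_{\Delta,W}$, (7) gives $\gamma_j=2hX^j$ for large $j$. This determines $X$ and $h$, hence $\Delta$ and $W$. By Lemma 1, there are two choices for each of the $g$ open gaps and four choices at the extremes of $E$. This gives $2^{g+2}$ possibilities. ∎

**Proof of the Corollary.** By (2), the image of Lebesgue measure has support $E$. So the first claim follows from Theorem B.

For the second claim, replace $\Delta$ by $\Delta^2-2$. This polynomial has the same set $E$, even degree $d$ and positive leading coefficient. Choose an admissible $W$ vanishing at $\min E$ but not at $\max E$. Proposition 3 gives a background of type $(1,1)$. Now $M=2n$, and $\beta_j=0$ for even $j$. So (4) becomes
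$$a_n=A_n\sqrt{1-\beta_{2n+1}^2},\qquad b_n=B_n+A_n\beta_{2n+1}-A_{n-1}\beta_{2n-1},$$
which is affine in the $\alpha_j$ and $\rho_j$. ∎

## 6. The DVZ connection without symmetry

Let $\mu\in\mathcal P$ and $\lambda\in\mathbb C\setminus\{0\}$. The matrix $\mathcal K=\overline{\mathcal L}+\lambda\mathcal M$ is complex symmetric and tridiagonal. We apply the standard Hermitian doubling; see [PS] for related spectral theory of complex Jacobi matrices. The blocks
$$\mathbb K_{nm}=\begin{pmatrix}0&\mathcal K_{nm}\\\overline{\mathcal K_{nm}}&0\end{pmatrix}$$
form a self-adjoint block Jacobi matrix with invertible off-diagonal blocks. Each block depends on at most two consecutive $\alpha_j$. Define the matrix polynomials $Q_n$ by $Q_0=I$ and $\sum_m\mathbb K_{nm}Q_m(x)=xQ_n(x)$.

Let $\chi_{2k}=z^{-k}\Phi_{2k}^*/\|\Phi_{2k}\|$ and $\chi_{2k+1}=z^{-k}\Phi_{2k+1}/\|\Phi_{2k+1}\|$ be the orthonormal Laurent polynomials of $\mu$, and let $\chi_{n*}(z)=\overline{\chi_n(1/\bar z)}$. For $z\in\mathbb T$, put
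$$H(z)=\begin{pmatrix}0&\bar z+\lambda\\z+\bar\lambda&0\end{pmatrix},\qquad Z(x)=\begin{pmatrix}-\bar\lambda&x\\-\bar\lambda x/\lambda&(x^2-1)/\lambda\end{pmatrix}.$$
Since $\det Z=\bar\lambda/\lambda$, the inverse of $Z$ is also a matrix polynomial. Let $\Pi_x(z)$ denote the spectral projections of $H(z)$, whose eigenvalues are $x=\pm|\bar z+\lambda|$.

**Theorem D.** *For every $\mu\in\mathcal P$ and every complex $\lambda\ne0$,*
$$Q_n(x)=\begin{pmatrix}1&0\\0&0\end{pmatrix}\chi_n(Z(x))+\begin{pmatrix}0&0\\0&1\end{pmatrix}\chi_{n*}(Z(x)).$$
*These polynomials are orthonormal for the positive matrix measure*
$$\Sigma=\int_{\mathbb T}\ \sum_{x\in\operatorname{spec}H(z)}\Pi_x(z)\,\delta_x\ d\mu(z).$$
*The map $\mu\mapsto\Sigma$ is affine and injective.*

*Proof.* As in [CMMV], we start from the identities $\mathcal L\chi=z\chi_*$ and $\mathcal M\chi_*=\chi$ of [CMV], which hold for complex $\alpha_n$. On $\mathbb T$ we have $\chi_*=\bar\chi$, so $\mathcal K\bar\chi=(\bar z+\lambda)\chi$. With $D_n=\operatorname{diag}(\chi_n,\bar\chi_n)$, this identity and its complex conjugate say that
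$$\sum_m\mathbb K_{nm}D_m(z)=D_n(z)H(z),\qquad D_0=I .$$

Suppose $H(z)w=xw$. The sequences $D_n(z)w$ and $Q_n(x)w$ satisfy the same recurrence with the same initial value, so they coincide. Hence $Q_n(x)\Pi_x(z)=D_n(z)\Pi_x(z)$, and
$$\int Q_n\,d\Sigma\,Q_m^*=\int D_nD_m^*\,d\mu=\delta_{nm}I .$$

The equation $H(z)w=xw$ gives $zw_1=-\bar\lambda w_1+xw_2$ and $\lambda zw_2=xzw_1-w_2$. Together these say that $Z(x)w=zw$. So both sides of the claimed formula for $Q_n(x)$ send $w$ to $D_n(z)w$.

For $\big||\lambda|-1\big|<x<|\lambda|+1$, two distinct points $z\in\mathbb T$ satisfy $|\bar z+\lambda|=x$. The corresponding vectors $w$ are eigenvectors of $Z(x)$ with distinct eigenvalues, so they form a basis. The formula therefore holds on an interval, and hence identically.

Finally, $Z(x)^j\Pi_x(z)=z^j\Pi_x(z)$ gives $\int Z^j\,d\Sigma=\big(\int z^jd\mu\big)I$ for all $j\in\mathbb Z$. So $\Sigma$ determines $\mu$. ∎

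For real $\alpha_n$ and real $\lambda$, compressing $\mathbb K$ and $\Sigma$ to the vector $(1,1)^t/\sqrt2$ gives back $\mathcal L+\lambda\mathcal M$ and the measure (1).
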